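\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,mathtools,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{corx}{Corollary}[thmx]

\newcommand{\C}{\mathcal{C}}
\newcommand{\NC}{\mathcal{N}_{\mathcal C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Conj}{Conj}
\DeclareMathOperator{\Cyclic}{Cyclic}
\DeclareMathOperator{\RG}{RG}
\DeclareMathOperator{\Short}{ShortC}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ball}{B}
\DeclareMathOperator{\cost}{cost}

\title[Sharp bounds for conjugacy separability]{Sharp bounds for conjugacy separability in wreath products of groups}
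\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We bound the $\C$-conjugacy separability depth function of a wreath product $A\wr B$ with abelian base group using only the conjugacy and cyclic subgroup separability functions of $B$. The bound is optimal up to a constant in its top exponent. We show that the conjugacy depth function of $\F_p\wr\Z^k$ is asymptotically equivalent to $2^{n\sqrt{\log n}}$ for every $k\geq2$. For infinite virtually nilpotent $B$, the depth function is polynomially bounded if $A$ is torsion free and $B$ is virtually abelian, and lies between $2^n$ and $2^{n^d}$ otherwise. In particular, it is polynomially bounded for $\Z\wr\Z$, contrary to a published lower bound, and the same follows for free metabelian groups.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Finite quotients can certify that two elements of an infinite group are not conjugate. A group is \textbf{conjugacy separable} if every nonconjugate pair has such a certificate. Similarly, it is \textbf{cyclic subgroup separable} if every element outside a cyclic subgroup stays outside it in some finite quotient. This paper is about how large these quotients must be when the group is a restricted wreath product $A\wr B$.

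\subsection{Motivation}
Mostowski \cite{Mos} solved the conjugacy problem in finitely presented conjugacy separable groups by searching through finite quotients. To measure the extent of this search, Lawton, Louder, and McReynolds \cite{LLM} introduced the function $\Conj_G(n)$, the order of the quotients needed for nonconjugate pairs of length at most $n$. Der\'e and Pengitore \cite{DP} bounded it by a polynomial for virtually nilpotent groups. See \cite{DFP} for a survey.

Remeslennikov \cite{Rem} determined which wreath products are conjugacy separable. Ferov and Pengitore \cite{FP1} extended this to quotients in an extension-closed pseudovariety $\C$ of finite groups. For nontrivial $\C$-conjugacy separable $A$ and $B$, the condition is that either $B\in\C$, or $A$ is abelian and $B$ is $\C$-cyclic subgroup separable. Their main theorem bounds $\Conj_{A\wr B,\C}$ by $\Conj_{A,\C}^{|B|^3}$ in the first case. In the second case it gives $\max\{\Conj_{B,\C},\Psi_02^{\Psi_0}\}$ for finite $A$, and a larger bound for infinite $A$, where
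\[
\Psi_0(n)=\RG_{B,\C}(\Phi(n))\cdot\Cyclic_{B,\C}(\Phi(n))^{\Phi(n)^2},\qquad \Phi(n)=\Short_B(n)+n.
\]
Here $\RG$ is the residual girth, $\Short$ is the conjugator length function, and $\Cyclic$ is the cyclic subgroup separability function. They deduce the bound $n^{n^{n^d}}$ for nilpotent $B$ and the bound $n^{n^{n^2}}$ for free metabelian groups.

In \cite{FP2}, the same authors treat abelian $A$ and $B$, with $B$ of torsion free rank $k$. For finite $A$ they obtain $\Conj_{A\wr B}(n)\approx2^n$ if $k=1$, and $2^n\preceq\Conj_{A\wr B}(n)\preceq2^{n^{2k}}$ if $k\geq2$ (the earlier preprint \cite{FP3} states $2^{n^k}$). For infinite $A$ their upper bounds are $(\log n)^{n^2}$ and $(\log n)^{n^{2k+2}}$, respectively.

\subsection{Statement of the main results}
Our first theorem removes the residual girth and the conjugator length from the main theorem of \cite{FP1}. It also lowers the exponent $\Phi(n)^2\geq n^2$ to $O(\log n)$.

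\begin{thmx}\label{thm:general}
Let $\C$ be an extension-closed pseudovariety of finite groups, and let $A$ and $B$ be nontrivial, finitely generated, $\C$-conjugacy separable groups. If $B\in\C$, then
\[
\Conj_{A\wr B,\C}(n)\preceq\Conj_{A,\C}(n)^{|B|(1+\log|B|)}.
\]
If $A$ is abelian and $B$ is $\C$-cyclic subgroup separable, then
\[
\Conj_{A\wr B,\C}(n)\preceq\max\left\{\Conj_{B,\C}(n),\,2^{\Psi(n)}\right\},\qquad\Psi(n)=\Cyclic_{B,\C}(6n)^{5\log n}.
\]
\end{thmx}

The next theorem shows that $5\log n$ cannot be replaced by any function that is $o(\log n)$.

\begin{thmx}\label{thm:sharp}
There is a $2$-generated, conjugacy separable, cyclic subgroup separable group $B$ with the following property. For infinitely many $n$ there is $K\geq n$ such that, for every nontrivial finitely generated abelian group $A$,
\[
\Cyclic_B(n^2)\leq K,\qquad\Conj_B(n^2)\leq2^K,\qquad\Conj_{A\wr B}(n)\geq2^{K^{(\log n)/120}}.
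\]
\end{thmx}

\subsection{Applications}
For the acting groups considered in \cite{FP1,FP2}, the method can be refined considerably.

\begin{thmx}\label{thm:nilpotent}
Let $A$ be a nontrivial finitely generated abelian group, and let $B$ be an infinite, finitely generated, virtually nilpotent group. There is $d$ such that
\begin{itemize}
\item[(i)] $n\preceq\Conj_{A\wr B}(n)\preceq n^d$ if $A$ is torsion free and $B$ is virtually abelian;
\item[(ii)] $2^n\preceq\Conj_{A\wr B}(n)\preceq2^{n^d}$ otherwise.
\end{itemize}
\end{thmx}

\begin{corx}\label{cor:ZwrZ}
We have $\Conj_{\Z\wr\Z}(n)\preceq n^{11}$.
\end{corx}

A lower bound of $(\log n)^n$ for infinite $A$ is stated in \cite[Theorem 1.3]{FP2}. The corollary shows that this lower bound is incorrect. We therefore give the corollary a short proof of its own.

For abelian $B$ and a base group with torsion, the growth turns out to be the same in all ranks $k\geq2$, up to the gap in part (ii) below.

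\begin{thmx}\label{thm:abelian}
Let $A$ and $B$ be finitely generated abelian groups, where $\Tor(A)$ is nontrivial and $B$ has torsion free rank $k\geq1$.
\begin{itemize}
\item[(i)] If $k=1$, then $\Conj_{A\wr B}(n)\approx2^n$.
\item[(ii)] If $k\geq2$, then $2^{n\sqrt{\log n}}\preceq\Conj_{A\wr B}(n)\preceq2^{n\log n}$.
\item[(iii)] If $k\geq2$ and $\Tor(A)$ is a $p$-group, then $\Conj_{A\wr B}(n)\approx2^{n\sqrt{\log n}}$.
\end{itemize}
\end{thmx}

For finite $A$, part (i) is due to Ferov and Pengitore \cite{FP2}. Part (iii) settles the lamplighter groups of higher rank.

\begin{corx}
For every finite field $\F_q$ and every $k\geq2$, we have $\Conj_{\F_q\wr\Z^k}(n)\approx2^{n\sqrt{\log n}}$.
\end{corx}

Finally, the bound $n^{n^{n^2}}$ for free metabelian groups becomes a polynomial.

\begin{thmx}\label{thm:metabelian}
If $S_{r,2}$ is the free metabelian group of rank $r\geq2$, then $n\preceq\Conj_{S_{r,2}}(n)\preceq n^d$ for some $d$.
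\end{thmx}

\subsection{Organisation of the paper}
Sections \ref{sec:quantifying} and \ref{sec:wreath} contain the definitions, some quoted results, and the conjugacy criterion. Theorems \ref{thm:general} and \ref{thm:sharp} are proved in Section \ref{sec:separating}. Theorems \ref{thm:nilpotent}, \ref{thm:abelian} and \ref{thm:metabelian} are proved in Sections \ref{sec:nilpotent}, \ref{sec:abelian} and \ref{sec:metabelian}. Section \ref{sec:final} records what remains open.

\subsection{Notation}
Logarithms of numbers are to base $2$, and $n\geq2$. We write $\|g\|$ for word length, $\Ball_G(n)$ for the ball of radius $n$, and $g\sim h$ for conjugacy. We write $f\preceq g$ if $f(n)\leq Cg(Cn)$ for some constant $C$, and $f\approx g$ if also $g\preceq f$. Constants implied by $O(\cdot)$ may depend on $A$, $B$ and their generating sets, but not on $n$ or on the elements being separated.

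\section{Quantifying $\C$-separability}\label{sec:quantifying}
An \textbf{extension-closed pseudovariety} $\C$ is a class of finite groups closed under subgroups, quotients and extensions. Let $\NC(G)$ be the set of $N\unlhd G$ with $G/N\in\C$. It is closed under finite intersections. A quotient \textbf{separates} two elements if their images are not conjugate.

For finitely generated $G$, we let $\Conj_{G,\C}(n)$ be the least $K$ such that every nonconjugate pair in $\Ball_G(n)$ is separated by a quotient in $\C$ of order at most $K$. We let $\Cyclic_{G,\C}(n)$ be the least $K$ such that, whenever $g,h\in\Ball_G(n)$ and $h\notin\langle g\rangle$, some $N\in\NC(G)$ of index at most $K$ satisfies $h\notin\langle g\rangle N$. The group is \textbf{$\C$-conjugacy separable}, respectively \textbf{$\C$-cyclic subgroup separable}, if the corresponding function is finite. Up to $\approx$, neither function depends on the generating set. We omit $\C$ when it is the class of all finite groups.

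We will use three known results.

\begin{theorem}[Linnik \cite{Lin}, with the exponent of Xylouris \cite{Xyl}]\label{thm:linnik}
For every $q\geq1$ there is a prime $\ell\equiv1\pmod q$ with $\ell=O(q^5)$.
\end{theorem}

\begin{theorem}[Domokos and Szab\'o {\cite[Corollary 2.3]{DS}}]\label{thm:helly}
In a finite abelian group generated by $d$ elements, every family of cosets of subgroups with empty intersection contains a subfamily of at most $d+1$ cosets with empty intersection.
\end{theorem}

The same then holds for finite families of cosets of finite index subgroups in any $d$-generated abelian group. We use this to tell two orbits apart in a bounded number of summands of a module. That idea comes from Domokos's work on separating invariants \cite{Dom}.

\begin{theorem}[Der\'e and Pengitore \cite{DP}]\label{thm:DP}
If $B$ is finitely generated and virtually nilpotent, then $\Conj_B(n)\preceq n^d$ for some $d$.
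\end{theorem}

\section{Wreath products}\label{sec:wreath}
We write $A\wr B=A^B\rtimes B$, where $A^B$ consists of the finitely supported functions $B\to A$ and $(cf)(s)=f(c^{-1}s)$. We identify $A$ with the functions supported at $1$, and generate $A\wr B$ by the generators of $A$ and $B$. If $\|fb\|\leq n$, then reading a word for $fb$ shows that $\|b\|\leq n$ and that $f$ is $n$-short in the following sense.

\begin{definition}
A function $f\in A^B$ is \textbf{$n$-short} if $\sum_s\|f(s)\|\leq n$ and $\supp(f)$ lies on a path of length at most $n$ starting at $1$ in the Cayley graph of $B$.
\end{definition}

When $A$ is abelian, we regard $A^B$ as a $\Z[B]$-module. For $N\unlhd B$, summing over cosets of $N$ gives a homomorphism $A\wr B\to A\wr(B/N)$. For $b\in B$ we put
\[
[f]_{b,N}(s)=\sum_{t\in\langle b\rangle Ns}f(t),
\]
which is a function on the right cosets of $\langle b\rangle N$. We write $[f]_b$ if $N$ is trivial.

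\subsection{Conjugacy criteria}
Fix $x=fb$ and $y=gb'$ in $A\wr B$. Consider a quotient $W\rtimes(B/N)$ of $A\wr B$, where $W$ is the image of $A^B$.

\begin{definition}
An element $c\in B$ is a \textbf{transporter} in $W\rtimes(B/N)$ if, for some $h\in A^B$, the image of $hc$ conjugates the image of $x$ to the image of $y$.
\end{definition}

The set of transporters is empty if the quotient separates $x$ and $y$. Otherwise it is a coset of a subgroup of $B$. It is invariant under left multiplication by $\langle b'\rangle N$. The following criterion goes back to Matthews \cite{Mat}; see also \cite{Rem,FP1}.

\begin{lemma}\label{lem:criterion}
Let $A$ be abelian. Then $c$ is a transporter in $W\rtimes(B/N)$ if and only if $cbc^{-1}\in b'N$ and the image of $cf-g$ lies in $(b'-1)W$. In $A\wr(B/N)$ the second condition says that $[cf-g]_{b',N}=0$. Given the first condition, this is equivalent to
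\[
[f]_{b,N}(s)=[g]_{b',N}(cs)\quad\text{for all }s\in B.
\]
\end{lemma}
\begin{proof}
We have $(hc)(fb)(hc)^{-1}=(h+cf-cbc^{-1}h)\,cbc^{-1}$, which gives the first claim. The subgroup $(b'-1)A^{B/N}$ consists of the functions whose sum over each $\langle b'\rangle$-orbit is zero. Finally, $c\langle b\rangle Ns=\langle b'\rangle Ncs$ when $cbc^{-1}\in b'N$.
\end{proof}

\section{Separating conjugacy classes}\label{sec:separating}
In the first two subsections, $A$ and $B$ are as in Theorem \ref{thm:general}, and $x=fb$ and $y=gb'$ are nonconjugate elements of length at most $n$.

\subsection{The case $B\in\C$}
\begin{proposition}\label{prop:finite}
If $B\in\C$, then $x$ and $y$ are separated by a quotient in $\C$ of order at most $|B|\cdot\Conj_{A,\C}(n)^{|B|(1+\log|B|)}$.
\end{proposition}
\begin{proof}
We use the classical criterion for a finite acting group (see \cite[Section 4.2]{FP1}). An element $c$ is a transporter if and only if $cbc^{-1}=b'$ and, on each $\langle b'\rangle$-orbit in $B$, the cyclically ordered products of the values of $cf$ and of $g$ are conjugate in $A$. These products have length at most $n$. So for each $c\in B$ there is $N_c\in\NC(A)$ of index at most $\Conj_{A,\C}(n)$ such that $c$ is not a transporter in $(A/N_c)\wr B$.

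Start with $N=A$. While there is a transporter $c$ in $(A/N)\wr B$, replace $N$ by $N\cap N_c$. Each step replaces the coset of transporters by a proper subcoset or by the empty set, so it at least halves its size. The process therefore ends within $1+\log|B|$ steps.
\end{proof}

\subsection{The case when $A$ is abelian}
Now assume that $A$ is abelian and that $B$ is $\C$-cyclic subgroup separable. The proof in \cite{FP1} keeps all points of the supports apart in a single quotient of $B$. We isolate one point at a time, using a standard halving argument, and work with several quotients of $B$ side by side.

\begin{lemma}\label{lem:isolate}
Let $K=\Cyclic_{B,\C}(6n)$ and $d\in\Ball_B(n)$. Let $S\subseteq\Ball_B(3n)$ be a nonempty set whose elements lie in distinct right cosets of $\langle d\rangle$. Then there are $s\in S$ and $N\in\NC(B)$ of index at most $K^{\log|S|}$ such that $\langle d\rangle Ns\cap S=\{s\}$.
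\end{lemma}
\begin{proof}
If $|S|=1$, take $N=B$. Otherwise, choose distinct $s_1,s_2\in S$ and $N_1\in\NC(B)$ of index at most $K$ with $s_1s_2^{-1}\notin\langle d\rangle N_1$. The right cosets of $\langle d\rangle N_1$ divide $S$ into at least two parts. Apply induction to a part of size at most $|S|/2$, and intersect the resulting subgroup with $N_1$.
\end{proof}

\begin{proposition}\label{prop:infinite}
For large $n$, the elements $x$ and $y$ are separated by a quotient in $\C$ of order at most $\max\{\Conj_{B,\C}(n),2^{\Psi(n)}\}$.
\end{proposition}
\begin{proof}
If $[f]_b$ and $[g]_{b'}$ are both zero, then $x\sim b$ and $y\sim b'$. Hence $b\nsim b'$, and a quotient of $B$ of order at most $\Conj_{B,\C}(n)$ suffices. By symmetry, we may assume that $[f]_b\neq0$.

The class $\C$ contains $\Tor(A)$ and, for some prime $p$, all finite $p$-groups. So $A$ has a quotient $\bar A\in\C$ of order $n^{O(1)}$ into which $\Ball_A(n)$ injects. The values of $[f]_b$ and $[g]_{b'}$ lie in this ball, so $\bar A\wr B$ separates $x$ and $y$ by Lemma \ref{lem:criterion}. We work in $\bar A\wr B$ from now on. A transporter modulo $N$ will mean a transporter in $\bar A\wr(B/N)$. Put $K=\Cyclic_{B,\C}(6n)\geq2$.

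Choose sets of representatives $S\subseteq\supp(f)$ and $T\subseteq\supp(g)$ for the cosets on which $[f]_b$ and $[g]_{b'}$, respectively, are nonzero. Each has at most $n$ elements. Lemma \ref{lem:isolate} gives $s\in S$ and $N_0$ with $\langle b\rangle N_0s\cap S=\{s\}$. Let $T_1,\dots,T_l$ be the nonempty intersections of $T$ with the right cosets of $\langle b'\rangle N_0$. For each $i$, the same lemma gives $t_i\in T_i$ and $N_i'$ with $\langle b'\rangle N_i't_i\cap T_i=\{t_i\}$. All these subgroups have index at most $K^{\log n}$.

The element $c_i=t_is^{-1}$ is not a transporter in $\bar A\wr B$. If $c_ibc_i^{-1}b'^{-1}\neq1$, then this element has length at most $6n$ and survives in a $\C$-quotient of order at most $K$. Otherwise $[c_if-g]_{b'}$ is nonzero. Its support consists of at most $2n$ cosets represented in $\Ball_B(3n)$, and Lemma \ref{lem:isolate} isolates one of them. In both cases, there is $N_i''\in\NC(B)$ of index at most $K^{1+\log n}$ modulo which $c_i$ is not a transporter. Set $N_i=N_0\cap N_i'\cap N_i''$.

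\medskip\noindent\textbf{Claim:} No $c\in B$ is a transporter modulo each of $N_0,\dots,N_l$.

Suppose that $c$ is one. Since $[f]_{b,N_0}(s)\neq0$, we have $cs\in\langle b'\rangle N_0t_i$ for some $i\geq1$. The coset $\langle b'\rangle N_it_i$ meets $T$ only in $t_i$, so $[g]_{b',N_i}(t_i)\neq0$. Hence $c^{-1}t_i\in\langle b\rangle N_is'$ for some $s'\in S$. We also have $c^{-1}t_i\in\langle b\rangle N_0s$, which forces $s'=s$. Thus $c_i\in\langle b'\rangle N_ic$, and $c_i$ is a transporter modulo $N_i$. This contradicts the choice of $N_i''$.

\medskip
By the claim, the image $Q\in\C$ of $A\wr B$ in $\prod_{i=0}^l\bar A\wr(B/N_i)$ separates $x$ and $y$. For large $n$,
\[
\log|Q|\leq(n+1)(1+\log|\bar A|)\,K^{1+3\log n}\leq K^{5\log n},
\]
because $K^{2\log n-1}\geq n^2/2$.
\end{proof}

Propositions \ref{prop:finite} and \ref{prop:infinite} together prove Theorem \ref{thm:general}.

\begin{remark}\label{rem:single}
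Suppose that $[f]_b$ and $[g]_{b'}$ are not both zero, and that $N\unlhd B$ satisfies $\langle d\rangle N\cap\Ball_B(6n)\subseteq\langle d\rangle$ for each $d\in\{1,b,b'\}$. Then $N$ can serve as every subgroup chosen in the proof above. Hence $\bar A\wr(B/N)$ separates $x$ and $y$ for every quotient $\bar A$ of $A$ into which $\Ball_A(n)$ injects.
\end{remark}

\subsection{Optimality of the bound}
The group in Theorem \ref{thm:sharp} is a central extension of $L=\Z\wr\Z$ of the kind introduced by Hall \cite{Hal}. Vandeputte \cite{Van} has used such extensions for other questions in effective separability. The group $L$ is conjugacy separable \cite{Rem}, and all its finitely generated subgroups are separable \cite{Cor}.

Write $L=V\rtimes\langle t\rangle$ with $V=\Z[t^{\pm1}]$. Let $p_0,p_1,\dots$ be distinct odd primes, to be chosen later, and put
\[
m_i=3^{i+1},\qquad D_i=p_i^{3^i},\qquad Z_i=\Z/p_i,\qquad Z=\textstyle\bigoplus_iZ_i.
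\]
Define a bilinear form $\omega_i\colon V\times V\to Z_i$ by setting $\omega_i(t^j,t^{j'})=\pm1$ if $j'-j\equiv\pm3^i\pmod{m_i}$, and $0$ otherwise. This form is alternating and $t$-invariant, and it factors through $V/(p_i,t^{m_i}-1)$. There it is an orthogonal sum of $3^i$ blocks of size $3$ and rank $2$, so it has rank $2\cdot3^i$.

Let $\omega=(\omega_i)_i\colon V\times V\to Z$. Let $H$ be the set $V\times Z$ with the product
\[
(v,z)(v',z')=(v+v',\,z+z'+\omega(v,v')),
\]
and set $B=H\rtimes\langle t\rangle$. Then $Z$ is central and $B/Z=L$. The commutator $z_i$ of $(1,0)$ and $(t^{3^i},0)$ generates $Z_i$. Thus $B$ is generated by $(1,0)$ and $t$, and $\|z_i\|\leq8\cdot3^i$. A word of length $l$ that is trivial in $L$ represents an element of $\bigoplus_{3^i\leq l}Z_i$.

If $p_i\mid q$ and $m_i\mid M$, then $B$ has a quotient $B_i(q,M)$ that is a central extension of $(\Z/q)\wr(\Z/M)$ by $Z_i$. Write $B_i=B_i(p_i,m_i)$. The image of $H$ in $B_i$ has exponent $p_i$, so the exponent of $B_i$ divides $p_im_i$.

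\begin{lemma}\label{lem:hall-upper}
There are functions $C(l)$ and $\kappa(l)$, independent of the primes $p_i$, such that $\Cyclic_B(l)$ and $\log\Conj_B(l)$ are both at most $C(l)\max_{i\leq\kappa(l)}D_i^8$.
\end{lemma}
\begin{proof}
There are finitely many pairs of words of length at most $l$. Pairs that can be separated in $L$ need only quotients of $L$. For each remaining pair $g,h$, we multiply $h$ by a power of $g$, or conjugate it, using a word that does not depend on the primes. It then remains to separate $z$ from $\langle g\rangle$, or $gz$ from the conjugacy class of $g$. Here $\|g\|\leq l$ and $z\in\bigoplus_{i\leq\kappa(l)}Z_i$ for a suitable $\kappa(l)$. Let $vt^e$ be the image of $g$ in $L$.

\medskip\noindent\textbf{Cyclic subgroups.} Let $z\notin\langle g\rangle$. Every subgroup of $Z$ is a sum of some of the $Z_i$. So if $g\in Z$, then some $B_i$ with $i\leq\kappa(l)$ separates $z$ from $\langle g\rangle$.

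If $g\notin Z$, choose $i$ such that $z$ is nontrivial in $B_i$. We find a quotient $Q$ of $L$ in which the order of $g$ is a multiple of its order in $B_i$. If $e\neq0$, take $Q=\Z/(ep_im_i)$. If $e=0$, choose a positive integer $\zeta\leq4l+4$ prime to $p_i$ with $v(\zeta)\neq0$. Let $P$ be the least power of $p_i$ not dividing the integer $\zeta^lv(\zeta)$, and let $Q\leq\Z/P\rtimes(\Z/P)^\times$ be obtained by evaluating at $t=\zeta$. Any power of $g$ that is trivial in $Q$ is trivial in $B_i$. Hence $z\notin\langle g\rangle$ in $Q\times B_i$, and this group has order at most $C(l)m_i^2p_i^{m_i+3}\leq C(l)D_i^8$.

\medskip\noindent\textbf{Conjugacy classes.} Let $g\nsim gz$. The set $\{z'\in Z\mid g\sim gz'\}$ is a subgroup not containing $z$. So there is $i\leq\kappa(l)$ such that this subgroup is trivial in $B_i$ while $z$ is not. Put $q=5lp_i$ and $M=5\,l!\,p_im_i$. We claim that if $ut^j\in L$ commutes with $vt^e$ in $(\Z/q)\wr(\Z/M)$, then it agrees in $(\Z/p_i)\wr(\Z/m_i)$ with an element of the centraliser $C_L(vt^e)$.

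The hypothesis says that $(t^j-1)v\equiv(t^e-1)u$ modulo $(q,t^M-1)$. The case $vt^e=1$ is trivial. If $e=0$ and $v\neq0$, then the support of $v$ modulo $(q,t^M-1)$ is nonempty and lies in an arc of length less than $M/2$. Hence $M\mid j$, and the element $u$ works.

If $e\neq0$, then $(t^j-1)v\equiv0$ modulo $(q,t^e-1)$. Its coefficients modulo $t^e-1$ have absolute value at most $2l<q$, so $(t^j-1)v=(t^e-1)u'$ for some $u'\in V$. Thus $u't^j\in C_L(vt^e)$. Modulo $(q,t^M-1)$, the element $u-u'$ is fixed by $t^{|e|m_i}$, so it is a multiple of $(t^M-1)/(t^{|e|m_i}-1)$. This polynomial vanishes modulo $(p_i,t^{m_i}-1)$, and the claim follows.

If $cgc^{-1}=gz$ held in $B_i(q,M)$, the claim and the choice of $i$ would make $c$ commute with $g$ in $B_i$. This is impossible, since $z$ is nontrivial there. Finally, $\log|B_i(q,M)|=\log(p_iM)+M\log q\leq C(l)D_i^3$.
\end{proof}

\begin{lemma}\label{lem:hall-lower}
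Let $A$ be abelian and $a\in A$. Suppose that $D_i\geq D$ for $s\leq i\leq2s$, and let $f=\prod_{i=s}^{2s}(1-z_i)\,a\in A^B$. If $f$ is nontrivial in a finite quotient $Q$ of $A\wr B$, then $\log|Q|\geq D^s$.
\end{lemma}
\begin{proof}
The operator $\prod_i(1-z_i)$ is nonzero on some primary component $W$ of the image of $A^B$, say for the prime $\ell$. Let $I$ be the set of $i\in[s,2s]$ with $p_i\neq\ell$, so that $|I|\geq s$. The $\ell$-torsion of $\prod_{i\in I}(1-z_i)W$ is a nonzero $\F_\ell[B]$-module, killed by $1+z_i+\dots+z_i^{p_i-1}$ for each $i\in I$. Extend scalars to $\overline{\F}_\ell$ and take a common eigenspace $E$ of $Z$. Its character $\psi$ is nontrivial on $Z_i$ for every $i\in I$.

Let $\pi(v)$ be the operator of $(v,0)$ on $E$. Conjugation by $\pi(v')$ multiplies $\pi(v)$ by $\psi(2\omega(v',v))$. Hence operators $\pi(v)$ with distinct characters $\psi(2\omega(\cdot,v))$ are linearly independent. By the rank computation and the Chinese remainder theorem, there are at least $\prod_{i\in I}D_i^2$ such characters. Therefore $\dim E\geq D^s$.
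\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
We choose the primes in blocks, starting with any $p_0,p_1,p_2$. Suppose that $p_i$ has been chosen for $i<s$, where $s\geq3$. Put $n=100^s$ and $s'=\max\{2s,\kappa(n^2)\}$. Take $D$ larger than $n$, $C(n^2)$ and all earlier $D_i$. If $D$ is large enough, Bertrand's postulate gives new distinct odd primes $p_s,\dots,p_{s'}$ with $D\leq D_i\leq D^2$. The next block starts at $s'+1$.

By Lemma \ref{lem:hall-upper}, the resulting group is conjugacy separable and cyclic subgroup separable, and the first two inequalities hold with $K=D^{17}$. Let $a$ be a nontrivial generator of $A$. The element $f$ of Lemma \ref{lem:hall-lower} is nontrivial. It is a product of $2^{s+1}$ conjugates of $a^{\pm1}$ by elements of length at most $12\cdot9^s$, so $\|f\|\leq50\cdot18^s\leq n$. Separating $f$ from the identity requires $\log|Q|\geq D^s\geq K^{(\log n)/120}$.
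\end{proof}

\section{Wreath products of nilpotent groups}\label{sec:nilpotent}

\subsection{Lower bounds}
As in \cite{FP2,FP3}, we use pairs of elements that project to the same large power in $B$. Part (ii) below was proved there under additional hypotheses on $B$. Part (iii) will be used in Section \ref{sec:abelian}.

\begin{proposition}\label{prop:lower}
Let $A$ be a nontrivial finitely generated abelian group, and let $B$ be a finitely generated group with an element of infinite order.
\begin{itemize}
\item[(i)] We have $n\preceq\Conj_{A\wr B}(n)$.
\item[(ii)] If $A$ has torsion, then $2^n\preceq\Conj_{A\wr B}(n)$.
\item[(iii)] If $A$ has torsion and $\Z^2\leq B$, then $2^{n\sqrt{\log n}}\preceq\Conj_{A\wr B}(n)$.
\item[(iv)] If $B$ contains the integral Heisenberg group, then $2^n\preceq\Conj_{A\wr B}(n)$.
\end{itemize}
\end{proposition}
\begin{proof}
In each case we take $z\in B$ of infinite order, and $h\in A^B$ of length $O(m)$ with $[h]_{z^m}\neq0$. By Lemma \ref{lem:criterion}, $z^m\nsim hz^m$. If a finite quotient $Q$ separates these elements and $W$ is the image of $A^B$ in $Q$, then the image of $h$ is not in $(z^m-1)W$. The number $m$ will range over the primes or over the powers of one prime. Consecutive values have bounded ratio, so this suffices.

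(i) Let $m$ be prime and $h=(z-1)a$ with $a\neq0$. If $m\nmid|Q|$, then $z$ is a power of $z^m$ in $Q$, and so $h\in(z^m-1)W$. Hence $|Q|\geq m$.

(ii) Let $a$ have prime order $p$, let $m=p^i$, and let
\[
h=(z-1)^{m-1}a=(1+z+\dots+z^{m-1})a.
\]
Let $U\leq W$ be the submodule generated by $a$, and put $U_j=(z-1)^jU/(z-1)^{j+1}U$. Multiplication by $z-1$ maps $U_j$ onto $U_{j+1}$, so $\dim_{\F_p}U\geq m\dim U_{m-1}$. Since $z^m-1=(z-1)^m$ on $U$, the element $h$ is nonzero in $U_{m-1}$. Thus $|Q|\geq p^m$.

(iii) Let $\langle z,t\rangle\cong\Z^2$, and keep the notation of (ii). Put $D=\lfloor\sqrt i\rfloor$ and $v=|\mathrm{GL}_D(\F_p)|\leq m$. Now take $h=(t^v-1)(z-1)^{m-1}a$, which has length $O(m+v)$. As $h$ is nonzero in $U_{m-1}$, the element $t^v$ acts nontrivially on $U_{m-1}$. By the choice of $v$, we get $\dim U_{m-1}>D$. Hence $|Q|\geq p^{m\sqrt i}$.

(iv) By (ii), we may assume that some $a\in A$ has infinite order. Let $u,v$ generate the Heisenberg group, and put $z=[u,v]$. Let $m$ be prime and $h=m(z-1)a$. The $\langle u,v\rangle$-module $W/(z^m-1)W$ has a primary component $U$, for a prime $\ell$, on which $m(z-1)\neq0$.

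If $\ell\neq m$, then on the $\ell$-torsion of $(z-1)U$ the element $z$ has an eigenvalue $\zeta\in\overline{\F}_\ell$ of order $m$. On the corresponding eigenspace we have $[u,v]=\zeta$. Taking determinants shows that its dimension is divisible by $m$.

If $\ell=m$, then $z-1$ is nilpotent on $U$. The binomial theorem gives $0=z^m-1=(z-1)^m+m(z-1)\varepsilon$, where $\varepsilon\in1+(z-1)\Z[z]$ is invertible on $U$. Thus $(z-1)^m\neq0$, and $U$ has composition length greater than $m$. In both cases $|Q|\geq2^m$.
\end{proof}

\subsection{Upper bounds}
In a virtually nilpotent group, one quotient of polynomial size separates a cyclic subgroup from a whole ball.

\begin{lemma}\label{lem:nilpotent}
Let $B$ be finitely generated and virtually nilpotent, and let $b\in\Ball_B(n)$. There is $N\unlhd B$ of index $n^{O(1)}$ such that $\langle b\rangle N\cap\Ball_B(n)\subseteq\langle b\rangle$.
\end{lemma}
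\begin{proof}
Fix a torsion free nilpotent $B_0\unlhd B$ of finite index $e$, and embed it in the group of $d\times d$ integral unitriangular matrices. Let $\mathcal L$ be $d!$ times the matrix logarithm. It is an injective polynomial map with integer coefficients, and $\mathcal L(g^j)=j\mathcal L(g)$. On $B_0\cap\Ball_B(en)$, its entries are bounded by a positive integer $H=n^{O(1)}$.

Put $Y=\mathcal L(b^e)$. Let $w$ be a nonzero entry of $Y$, or $w=1$ if $Y=0$, and put $q=|w|(2H^2+1)$. Let $N$ be the normal core in $B$ of the congruence subgroup of level $q$ of $B_0$. Its index is $n^{O(1)}$.

Let $s\in\langle b\rangle N\cap\Ball_B(n)$. For some $0\leq i<e$ and $j\in\Z$, the element $b^{-i}s$ lies in $B_0$ and $X=\mathcal L(b^{-i}s)\equiv jY\pmod q$. If $Y=0$, then $X=0$. Otherwise, the entry of $X$ in the position of $w$ equals $j_0w$, where $|j_0|\leq H$ and $j_0\equiv j\pmod{2H^2+1}$. The entries of $X-j_0Y$ are then divisible by $2H^2+1$ and bounded by $2H^2$, so $X=j_0Y$. In both cases $s\in\langle b\rangle$.
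\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nilpotent}]
If $B$ is not virtually abelian, then it contains the Heisenberg group. So Proposition \ref{prop:lower} gives the lower bounds.

Let $x=fb$ and $y=gb'$ be nonconjugate elements of length at most $n$. If $[f]_b$ and $[g]_{b'}$ both vanish, then $b\nsim b'$ and Theorem \ref{thm:DP} applies. Otherwise, apply Lemma \ref{lem:nilpotent} with radius $6n$ to $1$, $b$ and $b'$, and intersect the three subgroups. This gives a subgroup $N$ of index $q=n^{O(1)}$ as in Remark \ref{rem:single}. Taking $|\bar A|=n^{O(1)}$, we get the separating quotient $\bar A\wr(B/N)$ of order $2^{n^{O(1)}}$.

Now let $A$ be free abelian, and let $B_0\cong\Z^k$ be normal of index $e$ in $B$. Replace $N$ by its subgroup $B_0^q$, and put $Q=B/B_0^q$. By Theorem \ref{thm:linnik} there is a prime $\ell=n^{O(1)}$ with $\ell\equiv1\pmod{2nq}$. Generating $A$ by a basis, we may take $\bar A=A/\ell A$. The module $\F_\ell[B_0/B_0^q]$ is a sum of one-dimensional modules. Inducing to $Q$, we obtain a decomposition $\bar A^Q=\bigoplus_iW_i$ into $Q$-modules of dimension $e$.

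Let $C_i$ be the set of transporters in $W_i\rtimes Q$. By Lemma \ref{lem:criterion}, the set of transporters in $(\bigoplus_{i\in I}W_i)\rtimes Q$ is $\bigcap_{i\in I}C_i$. In particular, the intersection of all the $C_i$ is empty. Apply Theorem \ref{thm:helly} in each of the $e$ cosets of $B_0$. This gives a set $I$ of at most $e(k+1)$ indices with $\bigcap_{i\in I}C_i=\emptyset$. The corresponding quotient separates $x$ and $y$, and its order is at most $|Q|\,\ell^{e^2(k+1)}=n^{O(1)}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:ZwrZ}]
Let $ft^m\nsim gt^{m'}$ have length at most $n$, where $f,g\in\Z[t^{\pm1}]$. If $m\neq m'$, a cyclic quotient of order $2n+1$ suffices. Otherwise, put $q=|m|$ if $m\neq0$, and $q=7n$ if $m=0$. Then $t^jf\neq g$ in $\Z[t]/(t^q-1)$ for all $j$. For $m\neq0$ this is Lemma \ref{lem:criterion}. For $m=0$, an equality could be realised with $|j|\leq2n$, and would then hold in $\Z[t^{\pm1}]$.

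Theorem \ref{thm:linnik}, applied to a multiple of $q$ in $[2n,7n]$, gives a prime $\ell=O(n^5)$ with $\ell>2n$ and $\ell\equiv1\pmod q$. The inequalities above persist modulo $\ell$. For each of the $q$ roots $\zeta\in\F_\ell$ of $t^q-1$, the set $\{j\in\Z/q\mid\zeta^jf(\zeta)=g(\zeta)\}$ is empty or a coset. These sets have no common point, so some two of them (possibly equal) have none. Evaluating at the two roots separates our elements in $\F_\ell^2\rtimes\Z/q$, which has order $O(n^{11})$.
\end{proof}

\section{Wreath products of abelian groups}\label{sec:abelian}
In this section $A$ and $B$ are finitely generated abelian groups. By Lemma \ref{lem:criterion}, $fb\sim gb$ if and only if the images of $f$ and $g$ in $A^\Gamma$ are translates of each other, where $\Gamma=B/\langle b\rangle$. We use the same letters for these images.

\begin{definition}
The \textbf{cost} of $h\in A^\Gamma$ is the least value of $\log|W|$, taken over finite $\Gamma$-modules $W$ admitting a homomorphism $A^\Gamma\to W$ that does not kill $h$.
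\end{definition}

\begin{lemma}\label{lem:cost}
If $\cost(f-\gamma g)\leq D$ for every $\gamma\in\Gamma$, then $fb$ and $gb$ are separated by a quotient of order $2^{O(D)}$.
\end{lemma}
\begin{proof}
The module $A^\Gamma$ has finitely many submodules $U$ of index at most $2^D$. Each set $\{\gamma\mid f-\gamma g\in U\}$ is empty or a coset of a finite index subgroup, and these sets have no common point. By Theorem \ref{thm:helly}, some $O(1)$ of them have none. So $f$ and $g$ lie in different $\Gamma$-orbits in a quotient module $W$ of order $2^{O(D)}$. The image $\bar\Gamma$ of $\Gamma$ in $\mathrm{Aut}(W)$ consists of module automorphisms, which are determined by their values on the generators of $A$. Hence $|\bar\Gamma|=2^{O(D)}$, and $W\rtimes\bar\Gamma$ is the required quotient.
\end{proof}

Most of this section is devoted to the following estimate. Note that it assumes no bound on the length of $\gamma$.

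\begin{proposition}\label{prop:cost}
Let $\Gamma=\Z^k/\langle b\rangle$ with $\|b\|\leq n$. Let $f,g\in A^\Gamma$ be $n$-short functions that are not translates of each other, and let $\gamma\in\Gamma$. Then $\cost(f-\gamma g)$ is
\begin{itemize}
\item[(a)] $O(n\log n)$ in all cases;
\item[(b)] $O(n)$ if $k=1$;
\item[(c)] $O(n\sqrt{\log n})$ if $\Tor(A)$ is a $p$-group.
\end{itemize}
\end{proposition}

We fix $\Gamma$ and $\gamma$, and write $\Z^k$ multiplicatively, with its standard generators. Let $T=\Tor(\Gamma)$. If $b\neq1$, write $b=b_0^{|T|}$ with $b_0$ primitive, and put $\beta=\|b_0\|$. Then $b_0$ generates $T$, and $|T|\beta\leq n$. If $b=1$, put $b_0=1$ and $\beta=1$.

The lattice $\mathrm{Hom}(\Gamma,\Z)=b_0^\perp$ has a basis $\phi_1,\dots,\phi_r$ of vectors of norm $O(\beta)$. This is clear if $b=1$. Otherwise, if $b_0$ has coordinates $\beta_1,\dots,\beta_k$ with $\beta_1\neq0$, then the vectors $\beta_1\mathbf e_i-\beta_i\mathbf e_1$ with $i\geq2$ form a basis of a finite index sublattice. The full lattice then has a basis in the parallelepiped that they span.

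Write $\Gamma=T\times\Lambda$, where $\Lambda$ has a basis $t_1,\dots,t_r$ dual to the $\phi_i$. On $\Ball_\Gamma(n)$ we have $\phi_i=O(n^2)$. A congruence \textbf{modulo $N$} will mean an equality after passing from $\Gamma$ to $\Gamma/\Lambda^N$.

Finally, write $A=A_0\oplus\bigoplus_pA_p$, with $A_0$ free abelian and $A_p$ a $p$-group. We generate $A$ by a basis of $A_0$ and generators of the $A_p$. The components of $f$ are denoted by $f_0$ and $f_p$.

\subsection{Translations}
Let $F,G\in A^\Gamma$ be not both zero. Let $E_i$ be the set of differences $\phi_i(s)-\phi_i(s')$, where $s,s'$ both lie in $\supp(F)$ or both lie in $\supp(G)$. Put
\[
E(F,G)=\bigcup_{i=1}^r\big(E_i\cup(\max E_i-E_i)\big).
\]
Let $\gamma_{F,G}\in\Gamma$ have the same $T$-component as $\gamma$, and satisfy
\[
\phi_i(\gamma_{F,G})=\max\phi_i(\supp F)-\max\phi_i(\supp G)
\]
for all $i$, where $\max\emptyset=0$.

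\begin{lemma}\label{lem:pin}
Suppose that $N$ divides no nonzero element of $E(F,G)$. Then $\supp(F)$ and $\supp(G)$ each inject into $\Gamma/\Lambda^N$. If moreover $F\equiv\gamma G$ modulo $N$, then $\gamma\equiv\gamma_{F,G}$ modulo $N$.

There is an integer $C_0=O(1)$ with the following property. If $F$ and $G$ are $n$-short and $N\geq C_0n^2$, then the hypothesis on $N$ holds, and $F\equiv\gamma G$ modulo $N$ implies $F=\gamma_{F,G}G$.
\end{lemma}
\begin{proof}
Injectivity follows from $E_i\subseteq E(F,G)$. So if $F\equiv\gamma G$, then $\gamma$ carries $\supp(G)$ onto $\supp(F)$ modulo $N$. Fix $i$. Suppose that $\max E_i=u^+-u^-$, where $u^\pm$ are the extreme values of $\phi_i$ on $\supp(F)$; the other case is symmetric. There are $v^\pm\in\phi_i(\supp G)$ with $u^\pm\equiv v^\pm+\phi_i(\gamma)\pmod N$. Then $N$ divides $\max E_i-(v^+-v^-)\in E(F,G)$, so $v^+-v^-=\max E_i$. Thus $v^+=\max\phi_i(\supp G)$, and $\phi_i(\gamma)\equiv\phi_i(\gamma_{F,G})\pmod N$.

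If $F$ and $G$ are $n$-short, then the elements of $E(F,G)$ are $O(n^2)$. So are the values of the $\phi_i$ on $\supp(F-\gamma_{F,G}G)$. This gives the last statement.
\end{proof}

Given a prime $p$, write $|T|=me$, where $m$ is a power of $p$ and $p\nmid e$. Let $\xi=b_0^e\in\Gamma$, which has order $m$. The next lemma uses the fact that supports lie on short paths: a periodic set of this kind is concentrated near a few orbits.

\begin{lemma}\label{lem:count}
Let $b\neq1$ and $w\mid m$. Suppose that $F$ and $G$ are fixed by $\xi^w$, and that each of their supports is covered by at most four paths of length $n$. Then $E(F,G)$ contains $O(n^2/(m^2e))$ multiples of $w$.
\end{lemma}
\begin{proof}
Put $\rho=we\beta\leq n$. Each $\langle\xi^w\rangle$-orbit has $m/w$ points, at mutual distance at least $\rho$. Choose a maximal family of orbits in $\supp(F)$ at mutual distance at least $\rho$. Their union has at most $4(n/\rho+1)\leq8n/\rho$ points, so there are at most $8n/(me\beta)$ orbits in the family.

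Every point of $\supp(F)$ is within $\rho$ of one of these orbits. The map $\phi_i$ is constant on orbits and is $O(\beta)$-Lipschitz. So $\phi_i(\supp F)$ is covered by $O(n/(me\beta))$ intervals of length $O(we\beta^2)$, and the same holds for $G$. Hence $E(F,G)$ is covered by $O(n^2/(me\beta)^2)$ intervals, each containing $O(e\beta^2)$ multiples of $w$.
\end{proof}

The square root in Theorem \ref{thm:abelian} comes from the following choice of modulus.

\begin{lemma}\label{lem:modulus}
For every integer $X\geq1$ there is $d\geq1$ with $d=O(e+\sqrt{e\log X})$ such that $p^d-1$ is divisible by $e$ and does not divide $X$.
\end{lemma}
\begin{proof}
Let $d_0\leq e$ be the order of $p$ modulo $e$, and put $P=p^{d_0}$. Let $c_j$ be the product of the primes $\ell$, with one factor for each prime power $\ell^s$ modulo which $P$ has order $j$. Then $P^j-1=\prod_{i\mid j}c_i$ and $\mathrm{lcm}_{j\leq J}(P^j-1)=\prod_{j\leq J}c_j$. By M\"obius inversion,
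\[
c_j\geq P^{\varphi(j)}\prod_{i\geq1}(1-2^{-i})\geq P^{\varphi(j)-2},
\]
where $\varphi$ is Euler's function. Since $\sum_{j\leq J}\varphi(j)\geq J^2/4$, the least common multiple is at least $2^{d_0J^2/8}$ for $J\geq16$. It exceeds $X$ when $J=16+\lceil\sqrt{8(\log X)/d_0}\,\rceil$. So $d=d_0j$ works for some $j\leq J$.
\end{proof}

\subsection{Small modules}
Throughout this subsection, $q=p^d-1$ is a multiple of $e$, and $p^a$ is the exponent of $A_p$. Let $R$ be the Galois ring of rank $d$ over $\Z/p^a$, which has residue field $\F_{p^d}$. Write $T=\langle\xi\rangle\times T'$. Each character $\chi\colon T'\times\Lambda/\Lambda^q\to R^\times$ defines a ring homomorphism
\[
\theta_\chi\colon R[\Gamma]\to R[\langle\xi\rangle\times\Lambda],\qquad\xi^is\lambda\mapsto\chi(s\lambda)\,\xi^i\lambda\quad(s\in T',\ \lambda\in\Lambda).
\]
The ring $R$ contains lifts of all the $q$-th roots of unity of its residue field, and $q$ is invertible in $R$. So, for every power $P$ of $p$, these maps induce an isomorphism
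\begin{equation}\label{eq:split}
R[\Gamma/\Lambda^{qP}]\cong\prod_\chi R[\langle\xi\rangle\times\Lambda/\Lambda^P].
\end{equation}

\begin{lemma}\label{lem:characters}
\begin{itemize}
\item[(i)] If $h\in A_0^\Gamma$ is nonzero modulo $N$ and $\sum_s\|h(s)\|\leq2n$, then $\cost(h)=O(\log(Nn))$.
\item[(ii)] If $h\in A_p^\Gamma$ is nonzero modulo $q$, then $\cost(h)=O(md)$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) Projecting to a coordinate, we may assume that $A_0=\Z$. Take a prime $\ell\equiv1\pmod{2nN|T|}$ from Theorem \ref{thm:linnik}. Then $h$ is nonzero in $\F_\ell[\Gamma/\Lambda^N]$, which is a sum of modules of order $\ell$.

(ii) Homomorphisms $A_p\to\Z/p^a$ separate points, so we may assume that $A_p=\Z/p^a$. Now apply \eqref{eq:split} with $P=1$. Each factor has order $p^{adm}$.
\end{proof}

For large $P$, the factors in \eqref{eq:split} are too big. We will replace them by rings in one variable, using the following interpolation lemma.

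\begin{lemma}\label{lem:interpolation}
Let $S$ be a commutative ring, let $u\in S$ be nilpotent, and let $0\leq\tau\leq\nu$ be integers. If $H\in S[X]$ has degree less than $2^\nu$ and vanishes on $S$, then its coefficient of $X^i$ is killed by $u^{E}$, where $E=2^{\nu-\tau}+(i+1)\tau$.
\end{lemma}
\begin{proof}
Let $\Omega\subset\Z[[U]]$ consist of the $2^\nu$ polynomials of degree less than $\nu$ with coefficients in $\{0,1\}$, and let $v$ be the $U$-adic valuation. The difference of two distinct elements of $\Omega$ is a unit times a power of $U$. For $1\leq l\leq\nu$, exactly $2^{\nu-l}$ elements of $\Omega$ are congruent to a given one modulo $U^l$.

Hence the denominator of the Lagrange polynomial $\prod_{\eta'\neq\eta}(X-\eta')/(\eta-\eta')$ divides $U^{2^\nu}$. The coefficient of $X^i$ in its numerator is a signed sum of products of all but $i+1$ elements of $\Omega$. Since $\sum_{\eta'\in\Omega}\min\{v(\eta'),\tau\}=2^\nu-2^{\nu-\tau}$, each such product has valuation at least $2^\nu-E$.

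By Lagrange's formula, there are therefore $c_\eta\in\Z[[U]]$ such that $U^E$ times the coefficient of $X^i$ in $H$ equals $\sum_\eta c_\eta H(\eta)$, for $H=1,X,\dots,X^{2^\nu-1}$. Substitute $u$ for $U$ and extend $S$-linearly.
\end{proof}

For $w\mid m$, put $\Delta_w=\xi^{w/p}-1$ if $w>1$, and $\Delta_1=1$. If $h\neq0$ and $w$ is the least divisor of $m$ such that $\xi^w$ fixes $h$, then $\Delta_wh\neq0$.

\begin{lemma}\label{lem:compress}
For each power $J$ of $p$ there is a power $J'$ of $p$, depending only on $J$, $A$ and $k$, with the following property. Let $w$ and $w_1$ divide $m$. Let $h,h_1\in A_p^\Gamma$ be fixed by $\xi^w$ and $\xi^{w_1}$, respectively, and let $\lambda\in\Lambda^{qJ'w_1}$. If $\Delta_wh$ is nonzero modulo $qJw$, then
\[
\cost\big(h+(\lambda-1)h_1\big)=O(md),
\]
where the constant may depend on $J$.
\end{lemma}
\begin{proof}
Choose $\tau$ with $2^\tau\geq4akp^a$. Then choose a power $j$ of $p$ with $j\geq2^\tau$ and $j\geq2akp^aJ(\tau+1)$. Put $J'=p^{2a}jJ$.

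As before, we may assume that $A_p=\Z/p^a$. By \eqref{eq:split}, there is $\chi$ such that $\Delta_w\theta_\chi(h)$ is nonzero in $R[\langle\xi\rangle\times\Lambda/\Lambda^{Jw}]$. If $w=1$, this ring has order $p^{admJ^r}$ and $\lambda$ acts trivially on it, so we are done. Assume that $w>1$.

We use two divisibility relations in $(\Z/p^a)[X]$, where $P$ is a power of $p$:
\begin{equation}\label{eq:divisibility}
\big((1+X)^P-1\big)\mid X^{aP},\qquad X^{P/p^{a-1}}\mid\big((1+X)^P-1\big)\ \text{ if }P\geq p^{a-1}.
\end{equation}
The first holds because $X^P\equiv(1+X)^P-1\pmod p$. The second holds because $p^a$ divides $\binom Pi$ for $0<i<P/p^{a-1}$.

Let $S=R[z]/(z^{jm}-1)$, a ring of order $p^{adjm}$. Embed $R[\langle\xi\rangle]$ in $S$ by $\xi\mapsto z^j$, and put $u=z-1$, which is nilpotent. For $\sigma\in S^r$, let $\rho_\sigma\colon R[\Gamma]\to S$ be $\theta_\chi$ followed by the substitution $t_i\mapsto1+u\sigma_i$.

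We first check that every $\rho_\sigma$ kills $(\lambda-1)h_1$. The element $\rho_\sigma(\lambda)$ is a $J'w_1$-th power of an element of $1+uS$. By \eqref{eq:divisibility}, $\rho_\sigma(\lambda)-1$ is divisible by $u^{ajw_1}$, and hence by $z^{jw_1}-1$. The latter kills $\rho_\sigma(h_1)$.

It remains to find $\sigma$ with $\rho_\sigma(h)\neq0$. Suppose that there is none. After multiplying $\theta_\chi(h)$ by an element of $\Lambda$, we can write it as a polynomial
\[
\sum_\alpha h_\alpha\prod_i(t_i-1)^{\alpha_i},\qquad h_\alpha\in R[\langle\xi\rangle].
\]
Each coefficient $h_\alpha$ is killed by $\xi^w-1=z^{jw}-1$, and hence by $u^{ajw}$. So the polynomial $\sum_\alpha u^{|\alpha|}h_\alpha\sigma^\alpha$ has degree less than $ajw$, and it vanishes on $S^r$.

Choose $\nu$ with $ajw\leq2^\nu<2ajw$, and apply Lemma \ref{lem:interpolation} to each variable in turn. If all $\alpha_i<aJw$, we find that $h_\alpha$ is killed by a power of $u$ with exponent at most
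\[
r\big(2^{\nu-\tau}+aJw\tau\big)+|\alpha|\leq kw\big(2aj2^{-\tau}+aJ(\tau+1)\big)\leq jw/p^a.
\]
By \eqref{eq:divisibility}, $\Delta_w=z^{jw/p}-1$ is divisible by $u^{jw/p^a}$. So $\Delta_wh_\alpha=0$ for these $\alpha$. For every other $\alpha$, the product $\prod_i(t_i-1)^{\alpha_i}$ is divisible by some $t_i^{Jw}-1$, again by \eqref{eq:divisibility}. Thus $\Delta_w\theta_\chi(h)$ vanishes in $R[\langle\xi\rangle\times\Lambda/\Lambda^{Jw}]$, contrary to the choice of $\chi$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:abelian}}
\begin{proof}[Proof of Proposition \ref{prop:cost}]
It suffices to bound the cost of one component of $f-\gamma g$.

(a) Let $*$ range over the indices of those components for which $(f_*,g_*)\neq(0,0)$, and put $\gamma_*=\gamma_{f_*,g_*}$. The product of $|\Tor(A)|$ and all the nonzero numbers $|\phi_i(\gamma_*)-\phi_i(\gamma_{*'})|$ is $n^{O(1)}$. By Chebyshev's estimate, some prime $q_0=O(\log n)$ does not divide it.

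Put $N_0=q_0C_0n^2$. For each prime $p$ dividing $|\Tor(A)|$, write $|T|=me$ as above. Choose $N_p=p^d-1\geq C_0n^2$ divisible by $q_0e$, with $d\leq q_0e+O(\log n)$.

Suppose that $f_*\equiv\gamma g_*$ modulo $N_*$ for every $*$. By Lemma \ref{lem:pin}, $f_*=\gamma_*g_*$ and $\gamma_*\equiv\gamma$ modulo $q_0$. By the choice of $q_0$, all the $\gamma_*$ coincide. Then $f$ is a translate of $g$, which is false. So Lemma \ref{lem:characters} applies to some component. The cost is $O(\log n)$ for the free component, and $O(md)=O(|T|\log n)$ for a torsion component.

(b) If $b=1$, then $|T|=1$ and the proof of (a) gives $O(\log n)$. Otherwise, $\Gamma$ has order at most $n$. Either $f-\gamma g$ is nonzero in $\Tor(A)^\Gamma$, which has order $2^{O(n)}$, or Lemma \ref{lem:characters}(i) applies with $N=1$.

(c) If $b=1$ or $f_p=g_p=0$, the proof of (a) gives $O(\log n)$. Otherwise, let $w$ be the least divisor of $m$ such that $\xi^w$ fixes both $f_p$ and $g_p$. Then $F=\Delta_wf_p$ and $G=\Delta_wg_p$ are not both zero. Put
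\[
\gamma_1=\gamma_{F,G},\qquad h=f_p-\gamma_1g_p.
\]
If $h\neq0$, let $w'$ be the least divisor of $m$ such that $\xi^{w'}$ fixes $h$, and put $H=\Delta_{w'}h\neq0$. Let $X$ be the product of the absolute values of the nonzero integers among the following:
\begin{itemize}
\item the multiples of $w$ in $E(F,G)$;
\item the multiples of $w'$ in $E(H,0)$, if $h\neq0$;
\item the numbers $\phi_i(\gamma_0)-\phi_i(\gamma_1)$, where $\gamma_0=\gamma_{f_0,g_0}$, if $(f_0,g_0)\neq(0,0)$.
\end{itemize}
Each of these integers is $O(n^2)$. By Lemma \ref{lem:count}, there are $O(n^2/(m^2e))$ of them. Lemma \ref{lem:modulus} gives $q=p^d-1$, divisible by $e$ and dividing none of them, with
\[
md=O\big(me+n\sqrt{\log n}\big)=O\big(n\sqrt{\log n}\big).
\]
Let $J_1$ be the number $J'$ that Lemma \ref{lem:compress} provides for $J=1$.

\medskip\noindent\textbf{Case 1:} $F\not\equiv\gamma G$ modulo $qJ_1w$.

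The function $f_p-\gamma g_p$ is fixed by $\xi^w$, and $\Delta_w(f_p-\gamma g_p)=F-\gamma G$. Lemma \ref{lem:compress}, with $J=J_1$ and $h_1=0$, shows that its cost is $O(md)$.

\medskip
In the remaining cases $F\equiv\gamma G$ modulo $qJ_1w$. By the choice of $q$ and Lemma \ref{lem:pin}, we then have $\gamma=\lambda\gamma_1$ with $\lambda\in\Lambda^{qJ_1w}$.

\medskip\noindent\textbf{Case 2:} $h\neq0$.

By Lemma \ref{lem:pin}, $H=\Delta_{w'}h$ is nonzero modulo $qw'$. We have
\[
f_p-\gamma g_p=h+(\lambda-1)(-\gamma_1g_p),
\]
where $h$ is fixed by $\xi^{w'}$ and $\gamma_1g_p$ is fixed by $\xi^w$. Lemma \ref{lem:compress} with $J=1$ shows that the cost is $O(md)$.

\medskip\noindent\textbf{Case 3:} $h=0$.

Since $f\neq\gamma_1g$, we have $f_0\neq\gamma_1g_0$. Put $N=qC_0n^2$, and suppose that $f_0\equiv\gamma g_0$ modulo $N$. Lemma \ref{lem:pin} gives $f_0=\gamma_0g_0$ and $\gamma_0\equiv\gamma\equiv\gamma_1$ modulo $q$. The choice of $q$ then forces $\gamma_0=\gamma_1$, a contradiction. So Lemma \ref{lem:characters}(i) applies to $f_0-\gamma g_0$, and the cost is $O(d+\log n)$.
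\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:abelian}]
The lower bounds are parts (ii) and (iii) of Proposition \ref{prop:lower}. Elements with different images in $B$ are separated by a quotient of $B$ of polynomial size. So let $fb\nsim gb$ have length at most $n$. If $B=\Z^k$, the upper bounds follow from Lemma \ref{lem:cost} and Proposition \ref{prop:cost}.

In general, write $B=\Z^k\times T_0$ with $T_0$ finite. Let $\Gamma_0$ be the image of $\Z^k$ in $\Gamma=B/\langle b\rangle$. Then $\Gamma_0=\Z^k/\langle b^j\rangle$, where $j$ is the order of the $T_0$-component of $b$. A transversal taken from $T_0$ identifies $A^\Gamma$ with $(A')^{\Gamma_0}$ as a $\Gamma_0$-module, where $A'$ is the sum of $[\Gamma:\Gamma_0]\leq|T_0|$ copies of $A$. An element of $T_0$ whose image lies in $\Gamma_0$ has length $O(n)$ there. Hence $f$ and all the translates $sg$ with $s\in T_0$ are $O(n)$-short in $(A')^{\Gamma_0}$.

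Every $\gamma\in\Gamma$ has the form $\gamma's$ with $\gamma'\in\Gamma_0$ and $s\in T_0$. Proposition \ref{prop:cost}, applied to $f$ and $sg$, gives a $\Gamma_0$-submodule not containing $f-\gamma g$. Intersecting its $T_0$-translates gives a $\Gamma$-submodule, and multiplies the logarithm of the index by at most $|T_0|$. Lemma \ref{lem:cost} completes the proof.
\end{proof}

\section{Conjugacy separability of free metabelian groups}\label{sec:metabelian}
Two elements of $S_{r,2}$ are conjugate if and only if their images under the Magnus embedding $S_{r,2}\to\Z^r\wr\Z^r$ are conjugate \cite{Mat,RS}. We use this in the same way as \cite{FP1}.

\begin{proof}[Proof of Theorem \ref{thm:metabelian}]
Nonconjugate elements of length at most $n$ have nonconjugate images of length $O(n)$ in $\Z^r\wr\Z^r$. By Theorem \ref{thm:nilpotent}(i), these images are separated by a quotient of order $n^{O(1)}$. The image of $S_{r,2}$ in that quotient separates the original elements.

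For the lower bound, let $s$ and $t$ be two of the free generators, let $c=[t,s]$, and let $m$ be an odd prime. Map $S_{r,2}$ to $\Z\wr(\Z/m)$ by sending $s$ to a generator $a$ of the base group, $t$ to a generator of $\Z/m$, and the other free generators to $1$. Then $t^m$ maps to the identity, while $[t,c]t^m$ maps to $(t-1)^2a\neq0$. So these two elements are not conjugate. In a finite quotient of order prime to $m$, with derived subgroup $W$, we have $[t,c]=(t-1)c\in(t^m-1)W$. Their images there are therefore conjugate, and every separating quotient has order at least $m$.
\end{proof}

\section{Final comments}\label{sec:final}
Two questions are left open. First, if $k\geq2$ and $|\Tor(A)|$ has at least two prime divisors, we do not know where $\Conj_{A\wr\Z^k}(n)$ lies between $2^{n\sqrt{\log n}}$ and $2^{n\log n}$. The components $f_2$ and $f_3$, say, may be translates of $g_2$ and $g_3$ by different elements. To detect this, our method needs a suitable modulus for which both $2$ and $3$ have small multiplicative order. Lemma \ref{lem:modulus} supplies such a modulus for one prime only.

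Second, we have not determined the optimal exponents $d$ in Theorems \ref{thm:nilpotent} and \ref{thm:metabelian}. In the polynomial cases, the exponents given by our proofs depend on Linnik's constant.

\end{document}
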